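\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{What the Zig Zag Has to Carry:\\ The Cost of Einstein Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two imaginary speakers continue the debate of Norsen and Price on whether
backward causation can make quantum theory local. They formulate Einstein
Locality without interventions or a causal arrow, and prove that the cheapest
exact account of $n$ Bell pairs obeying it violates Statistical Independence by
$n2^n+O(2^n)$ bits of mutual information. The same formula gives the expected
classical communication needed for exact simulation. This closes a gap left by
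Massar, Bacon, Cerf and Cleve, and proves a conjecture of Montina and Wolf to
leading order. At small constant error the cost is of order $2^n$.
\end{abstract}

\section{Introduction}

Norsen and Price \cite{NP} left open whether the time-symmetric locality sought
by retrocausalists can be stated precisely, and whether it would then forbid
anything. The dialogue below proposes a formulation and determines the amount of
hidden information it requires. The main result is Theorem~\ref{main}, proved in
\S\ref{upper} and \S\ref{lower}. The two speakers are fictional, and neither
speaks for Norsen or Price.

\section{Advocate (I)}

Bell's theorem assumes \emph{Statistical Independence}: the hidden state of the
particles is uncorrelated with the measurement settings. Price distinguishes two
ways of denying this. On the Common Past Hypothesis (CPH), an earlier cause
controls both. On the Common Future Hypothesis (CFH), the settings influence the
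earlier hidden state, so that influence zig zags from one laboratory to the other
along the particle worldlines. He calls the locality that survives
\emph{Einstein Locality}.

Norsen raises three doubts. The idea may make no sense in a fundamental theory,
where no variable is set from outside. If it does make sense, it may permit
everything. And it may force the mundane causes of the settings (blueberries, in
his example) to be correlated with the mundane causes of the state of the source
(a windstorm).

Here is my answer to the first doubt. Call a thickened hypersurface that divides
spacetime in two a \emph{wall}.
\begin{quote}
\emph{Einstein Locality.} Given the beables in a wall, the beables on one side of
it are probabilistically independent of those on the other.
\end{quote}
This is the Markov property of a random field. It mentions no agents and no
direction of time, and it holds whenever the probability of a history is
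proportional to a product of nonnegative local weights. I have adapted it from the
\emph{Continuous Action} of Wharton and Argaman \cite{WA}, with one change. They
treat settings as inputs, whereas here settings are beables like any others.

Now for the experiment. Put $N=2^n$. Alice and Bob share $n$ Bell pairs, in the
state $|\Phi\rangle=N^{-1/2}\sum_j|j\rangle|j\rangle$. Their settings $a$ and $b$
are independent Haar-random unitary matrices, whose columns $a_1,\dots,a_N$ and
$b_1,\dots,b_N$ are the measurement bases. For outcomes $A$ and $B$, write
\[
u=\overline{a_A},\qquad v=b_B,\qquad t=|\ip uv|^2 .
\]
Quantum theory predicts
\begin{equation}\label{born}
P(A,B\mid a,b)=t/N .
\end{equation}
Take a timelike wall with Alice and her setting device on one side, and the source
and Bob on the other. It is crossed by $n$ qubit worldlines. Let $\lambda$ denote
the beables in it.

A \emph{model} is a joint distribution of $(a,A,b,B,\lambda)$ in which the
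settings have their observed distribution, namely independent and Haar. The
variable $\lambda$ may range over any standard Borel space, so fields and other
continuous beables are allowed. A model is \emph{exact} if \eqref{born} holds
almost surely. It is \emph{screened} if
\begin{equation}\label{screen}
(a,A)\ \text{and}\ (b,B)\ \text{are independent given}\ \lambda .
\end{equation}
This is the only consequence of Einstein Locality we shall use. Following Barrett
and Gisin \cite{BG}, I measure the failure of Statistical Independence by the
mutual information
\[
\cost=I(\lambda:a,b),
\]
which I call the \emph{cost}. Until \S\ref{noise}, logarithms are to base 2 and
costs are in bits.

One may hope that the cost is small. A wave function must provide for every
measurement that might be made, while a retrocausal hidden state need only provide
for the one that will be made. The prospect of an ontology growing linearly with
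$n$ is a main attraction of the programme \cite{WA,WSALS}, and a general locally
mediated theory remains its declared goal \cite{Argaman}.

\section{Sceptic (I)}

I accept the definition, and your one change matters a great deal. Suppose we
asked only that $P(A,B\mid a,b,\lambda)=P(A\mid a,\lambda)P(B\mid b,\lambda)$.
Then we could take $\lambda=(A,B)$ and stipulate that its distribution is
\eqref{born}. The cost would be $\E\log(Nt)$, which by \eqref{meanlog} below is
less than $0.61$ bits for every $n$. But that recipe works for any correlations
at all, just as Norsen feared.

Condition \eqref{screen} adds that $a$ and $b$ are independent given $\lambda$.
Hall and Branciard \cite{HB} use this very condition to characterise models in
which $\lambda$ is a common cause of the settings. So, as far as these five
variables go, your CFH models have the same distributions as CPH models. In the
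CHSH experiment Hall and Branciard find that the extra condition raises the least
cost from about $0.046$ to about $0.080$ bits. Other known obstacles to
retrocausality concern contextuality \cite{SC} and computational complexity
\cite{Brogioli}.

For large $n$ the closest results concern classical communication, which is one
way of producing a screened model. Brassard, Cleve and Tapp \cite{BCT} showed that
exact simulation needs $\Omega(2^n)$ bits. Massar, Bacon, Cerf and Cleve
\cite{MBCC} observed that this also holds on average, and gave a protocol using
fewer than $(3n+6)2^n+2$ bits on average. Montina and Wolf conjectured the lower
bound $n2^n$ for one-way simulation of an $n$-qubit channel \cite{MW1}, and derived
a conditional bound from two unproved hypotheses \cite{MW2}. Montanaro
\cite{Montanaro} proved that $\Omega(2^n)$ bits are needed even at small constant
error. Recently it has been shown that from dimension four on no finite message
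alphabet suffices for exact simulation \cite{GSV}, and this has been strengthened
to exclude a finite expected alphabet size \cite{CSB}. Those two statements can be
met by rare long messages, and so do not fix the expected number of bits.

Here is what your definition implies.

\begin{theorem}\label{main}
Let $n\ge7$. Every exact screened model has
\[
\cost\ \ge\ (n-3)\,2^n ,
\]
and there is an exact screened model with $\cost\le(n+11)\,2^n$.
\end{theorem}

The model in the second assertion will come from a two-way protocol that exchanges
at most $(n+11)2^n$ bits on average, for every pair of settings. So the theorem
also answers the older questions.

\begin{corollary}\label{comm}
Let $n\ge7$.
\begin{enumerate}
\item[(i)] The least expected communication needed to simulate exactly all basis
measurements on $n$ Bell pairs, with shared randomness and two-way messages, lies
between $(n-3)2^n$ and $(n+11)2^n$ bits. This holds both for the worst settings
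and on average over Haar-random settings.
\item[(ii)] In any ordinary ontological model that reproduces all pure
preparations and basis measurements of $n$ qubits, the ontic state has at least
$(n-3)2^n$ bits of mutual information with a uniformly random prepared state.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Run a protocol on Haar-random settings, and let $\lambda$ consist of the shared
randomness $R$ and the transcript $T$. Given $R$, the probability of a transcript
and a pair of outputs is a function of $(a,A,T)$ times a function of $(b,B,T)$. So
the model is screened. Since $R$ is independent of the settings, and the
transcripts for each $R$ form a prefix-free set,
$\cost=I(T:a,b\mid R)\le H(T\mid R)\le\E|T|$.

(ii) Let Alice choose $A$ uniformly and prepare $u=\overline{a_A}$. The ontic state
$\lambda$ is drawn from a law depending only on $u$, and $B$ from a law depending
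only on $(\lambda,b)$. This is an exact screened model, and
$\cost\le I(\lambda:a,A,b)=I(\lambda:u)$.
\end{proof}

The quantity in the conjecture of Montina and Wolf is the least capacity of the
channel from $u$ to $\lambda$ in such a model. Part (ii) therefore proves their
conjecture, with its leading coefficient, up to the term $3\cdot2^n$.

\section{Advocate (II)}\label{upper}

Let me supply the model. The idea of refining a description of $u$ until Bob can
answer is that of Massar et al.\ \cite{MBCC}. A sharper estimate of the error
reduces their leading coefficient from 3 to 1.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Identify $\mathbb C^N$ with $\mathbb R^{2N}$. Fix nested dyadic grids of half-open
cubes, those of level $k\ge1$ having diameter $\delta_k=2^{-k}/\sqrt N$. Let $Q_k$
be the cube of level $k$ containing $u$. Put $\tau_0=0$ and
\[
\tau_k(v)=\inf\{|\ip{u'}v|^2:\ u'\in Q_k,\ \|u'\|=1\}.
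\]
These numbers are nondecreasing in $k$. Since $\sqrt{\tau_k}\ge\sqrt t-\delta_k$,
\begin{equation}\label{refine}
0\le t-\tau_k(v)\le2\delta_k\sqrt t .
\end{equation}
Take $\lambda=(k,Q_k)$, with
\begin{equation}\label{model}
P(A,B,k\mid a,b)=\frac{\tau_k(v)-\tau_{k-1}(v)}N .
\end{equation}
The sum over $k$ telescopes to \eqref{born}. A cube determines its parent, so for
a given $\lambda=(k,Q)$ the weight is the indicator of $u\in Q$ times a function
of $v$. Hence the model is screened.

For fixed $a,A,b$ we have $\sum_Bt=1$, and so $\sum_B\sqrt t\le\sqrt N$. By
\eqref{refine}, the conditional probability that $k>j$ is
$\sum_B(t-\tau_j)\le2^{1-j}$ for $j\ge1$. Thus $\E k\le3$ for all settings.

The model can be run as a protocol. Alice chooses $A$ uniformly and names $Q_1$. In
round $k$, Bob stops with outcome $B$ with probability
\[
\frac{\tau_k(b_B)-\tau_{k-1}(b_B)}{1-\sum_{B'}\tau_{k-1}(b_{B'})},
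\]
and sends one bit to say whether he has stopped. If he has not, Alice names
$Q_{k+1}$ using $2N$ further bits.

It remains to count cubes. A cube of diameter $\delta$ has volume
$\delta^{2N}(2N)^{-N}$. Those meeting the unit sphere lie in the ball of radius
$1+\delta$, and the unit ball has volume $\pi^N/N!\le(\pi e/N)^N$. So their number
is at most
\begin{equation}\label{count}
(2\pi e)^N(1+1/\delta)^{2N}.
\end{equation}
With $\delta=\delta_1$, the first message takes at most $(n+6.1)N+1.45\sqrt N+1$
bits. The others take at most $4N+3$ bits on average. The total is at most
$(n+11)N$ when $n\ge7$. The transcript determines $\lambda$, so this also bounds
$H(\lambda)$, and hence $\cost$.
\end{proof}

This model bears on Norsen's third doubt. Let the windstorm select a unitary $W$,
with any distribution, and let the source emit $(1\otimes W)|\Phi\rangle$. Replace
$v$ by $W^\dagger v$ in \eqref{model}. Alice's particles carry the cubes
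$Q_1,\dots,Q_k$, the source rotates them by $W$, and Bob's particles carry the
rotated cubes. The probability of a history is the product of the prior laws of
$a$, $b$ and $W$ with three local factors, one at each laboratory and one at the
source. For every $(a,b,W)$, the product of these factors sums to one over the
remaining variables. So $a$, $b$ and $W$ stay exactly independent, although the
hidden state depends on all three. The blueberries need not be correlated with the
windstorm. The model is stochastic, so this leaves open what Norsen says about
deterministic theories.

Before you prove the lower bound, I should mention a possible escape. Many
retrocausal models assign local weights and then normalise separately for each
pair of settings:
\begin{equation}\label{Z}
P(A,B,d\lambda\mid a,b)=
\frac{\omega_1(a,A,\lambda)\,\omega_2(b,B,\lambda)}{Z(a,b)}\,d\lambda .
\end{equation}
Here $\omega_1,\omega_2\ge0$, $d\lambda$ is a fixed $\sigma$-finite measure, and
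$Z>0$ is the total weight. Such a model need not be screened. Could it be cheap?

\section{Sceptic (II)}\label{lower}

If $Z$ is bounded, it can save at most about half.

\begin{theorem}\label{renorm}
Let $n\ge7$. Every exact model of the form \eqref{Z} with $Z$ bounded has
$\cost\ge\frac12(n-3)2^n$.
\end{theorem}

The bound on $Z$ may depend on $n$ in any way, so every continuous $Z$ is covered.

I will prove the two lower bounds together. Orthogonal $u$ and $v$ never occur, so
each $\lambda$ should confine them to two sets with no orthogonal pair between
them. Upper bounds on the size of such sets are well studied \cite{FW,IGPBF}, and
Montina \cite{Montina} applied them to the simulation of quantum channels. But
size alone cannot give more than $O(N)$ bits, because an open cap of angular radius
$\pi/4$ has no orthogonal pairs and has measure $2^{1-N}$. We must also use the
fact that $t$ is typically of order $1/N$, whereas in that cap it is typically
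near $1/4$. Lemma~\ref{key} combines the two facts.

From now on I regard $u$ and $v$ as rays. Let $\sigma$ be the invariant probability
measure on rays. Under $\sigma\otimes\sigma$, the overlap $t$ has density
$(N-1)(1-t)^{N-2}$. Let $\mu_t$ be the conditional law of $(u,v)$ given $t$.
Explicitly, it is the law of
$\bigl(Se_1,\,S(\sqrt t\,e_1+\sqrt{1-t}\,e_2)\bigr)$ for a Haar-random unitary $S$.
Call two measurable sets of rays $X,Y$ \emph{oblique} if $\mu_0(X\times Y)=0$.

In an exact model, $(u,v)$ has density $Nt$ with respect to $\sigma\otimes\sigma$.
So $t$ has the $\mathrm{Beta}(2,N-1)$ distribution, and
\begin{equation}\label{meanlog}
P(t<r)\le\tfrac12N^2r^2,\qquad
\E\log\frac1t=\frac1{\ln2}\sum_{j=2}^N\frac1j>n-0.61 .
\end{equation}
Write $D$ for relative entropy, and put
\[
\Delta=\E_\lambda\,D\bigl(P_{u,v\mid\lambda}\,\big\|\,\sigma\otimes\sigma\bigr).
\]

\begin{lemma}\label{book}
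In every model, screened or not, $\Delta\le\cost+2\log N$.
\end{lemma}

\begin{proof}
Compare $P_{a,A,b,B\mid\lambda}$ with the reference law in which the settings are
Haar, the outcomes are uniform, and all four are independent. In the chain rule
for relative entropy, the settings contribute $\cost$ on average over $\lambda$,
and the outcomes contribute at most $2\log N$. Passing to $(u,v)$ sends the
reference law to $\sigma\otimes\sigma$, and cannot increase relative entropy.
\end{proof}

\begin{lemma}\label{oblique}
Suppose that, given $\lambda$, the rays $u,v$ are independent with densities
$f_\lambda,g_\lambda$. Suppose also that $P(t<r)=o(r)$ as $r\to0$. Then
$\{f_\lambda>0\}$ and $\{g_\lambda>0\}$ are oblique for almost every $\lambda$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $\liminf_{j\to\infty}jP(t<1/j\mid\lambda)=0$ for almost every
$\lambda$. Fix such a $\lambda$. For $\eta>0$ put $X=\{f_\lambda>\eta\}$ and
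$Y=\{g_\lambda>\eta\}$. Translation is continuous in $L^1(U(N))$, so
$\mu_t(X\times Y)$ is continuous in $t$. Moreover
\[
P(t<r\mid\lambda)\ge\eta^2\int_0^r\mu_t(X\times Y)\,(N-1)(1-t)^{N-2}\,dt .
\]
It follows that $\mu_0(X\times Y)=0$. Now let $\eta\to0$.
\end{proof}

\begin{lemma}\label{key}
Let $N$ be even, and put
\[
\beta=\frac{N-1}2,\qquad K=\frac{(N-1)!}{\prod_{j=1}^{N-1}|j-\beta|}.
\]
If $F,G\in L^2(\sigma)$ are nonnegative and $\{F>0\}$, $\{G>0\}$ are oblique, then
\begin{equation}\label{keyineq}
\iint F(u)\,G(v)\,t^{-\beta}\,d\sigma(u)\,d\sigma(v)\ \le\ K\,\|F\|_2\|G\|_2 .
\end{equation}
Moreover $K^2\le N4^N$.
\end{lemma}

For $N\ge4$ the kernel $t^{-\beta}$ is not integrable, so the hypothesis is
essential. The operator with kernel $t^s$ is the complex cosine transform, whose
spectrum and meromorphic continuation are known \cite{OP}. The point of the proof
is that, on oblique sets, the continued operator still controls an integral of a
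positive function.

\begin{proof}
\emph{Step 1: the spectrum.} I use the Funk--Hecke theorem for complex projective
space \cite{Helgason}. It gives an orthogonal decomposition
$L^2(\sigma)=\bigoplus_{k\ge0}\mathcal H_k$, such that a bounded kernel $\phi(t)$
acts on $\mathcal H_k$ as multiplication by
\[
(N-1)\int_0^1\phi(t)\,\mathcal R_k(t)\,(1-t)^{N-2}\,dt .
\]
Here $\mathcal R_k(t)$ is the Jacobi polynomial $P_k^{(N-2,0)}(2t-1)$, scaled so
that $\mathcal R_k(1)=1$. Rodrigues' formula reads
\[
(1-t)^{N-2}\,\mathcal R_k(t)=\frac{(-1)^k(N-2)!}{(N-2+k)!}\,
\frac{d^k}{dt^k}\bigl[t^k(1-t)^{N-2+k}\bigr].
\]
Take $\phi(t)=t^s$ with $\Re s>0$, and integrate by parts $k$ times. The boundary
terms vanish, and the remaining beta integral gives the eigenvalue
\[
s(s-1)\cdots(s-k+1)\,\frac{\Gamma(N)\Gamma(s+1)}{\Gamma(N+s+k)}=\frac{r_k(s)}{c(s)},
\]
where
\[
r_k(s)=\prod_{j=0}^{k-1}\frac{s-j}{N+s+j},\qquad
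c(s)=\frac{(s+1)(s+2)\cdots(s+N-1)}{(N-1)!}.
\]
If $F_k,G_k$ are the components of $F,G$ in $\mathcal H_k$, we obtain
\begin{equation}\label{identity}
c(s)\iint F(u)\,G(v)\,t^s\,d\sigma\,d\sigma=\sum_{k\ge0}r_k(s)\ip{F_k}{G_k}
\qquad(\Re s>0).
\end{equation}

\emph{Step 2: continuation.} Suppose first that $F$ and $G$ vanish outside two
compact sets with no orthogonal pair between them. Then $t$ is bounded away from
zero wherever $F(u)G(v)\ne0$, so the left side of \eqref{identity} is entire in
$s$. For the right side, note that
\[
|N+s+j|^2-|s-j|^2=(N+2\Re s)(N+2j).
\]
Hence each $r_k$ is holomorphic, with $|r_k|\le1$, in the half-plane
$\Re s>-N/2$. Also $\sum_k|\ip{F_k}{G_k}|\le\|F\|_2\|G\|_2$. So the series converges
uniformly in that half-plane to a holomorphic function bounded by
$\|F\|_2\|G\|_2$, and \eqref{identity} holds throughout it. Take $s=-\beta$. Since
$\beta$ is not an integer, $|c(-\beta)|=1/K\ne0$, and \eqref{keyineq} follows.

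\emph{Step 3: general oblique sets.} Let $X=\{F>0\}$ and $Y=\{G>0\}$. For an open
neighbourhood $\mathcal O$ of the identity in $U(N)$, let $X_{\mathcal O}$ be the
set of rays $u$ such that $Su\in X$ for more than half of the $S\in\mathcal O$, in
Haar measure. Define $Y_{\mathcal O}$ in the same way.

Suppose $u\in X_{\mathcal O}$ and $v\in Y_{\mathcal O}$ were orthogonal. Then
$(Su,Sv)\in X\times Y$ for a set of $S$ of positive measure. But for Haar-random
$S$ the pair $(Su,Sv)$ has law $\mu_0$, and $\mu_0(X\times Y)=0$. So there is no
orthogonal pair between $X_{\mathcal O}$ and $Y_{\mathcal O}$.

As $\mathcal O$ shrinks to the identity, the average of $1_X(Su)$ over
$S\in\mathcal O$ tends to $1_X(u)$ in $L^1(\sigma)$. Hence
$\sigma(X_{\mathcal O}\triangle X)\to0$, and likewise for $Y$. By inner regularity
we can choose compact sets $X_j,Y_j$, with no orthogonal pair between them, such
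that $\sigma(X_j\triangle X)+\sigma(Y_j\triangle Y)\le2^{-j}$. Then
$F1_{X_j}\to F$ and $G1_{Y_j}\to G$ almost everywhere. Apply Step 2 to these
functions and use Fatou's lemma.

\emph{Step 4: the constant.} We have
$\prod_{j=1}^{N-1}|j-\beta|=2^{1-N}(N-3)!!\,(N-1)!!$, and so
$K=2^{N-1}(N-2)!!/(N-3)!!$. Wallis' product gives
\[
K^2=4^{N-1}(N-1)\prod_{i=1}^{N/2-1}\frac{(2i)^2}{(2i-1)(2i+1)}
\le\frac\pi8(N-1)4^N\le N4^N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
We may assume $\cost<\infty$. By Lemma~\ref{book} and screening, for almost every
$\lambda$ the pair $(u,v)$ has a density $h=f(u)g(v)$ of finite relative entropy.
By \eqref{meanlog} and Lemma~\ref{oblique}, we may apply Lemma~\ref{key} to the
unit vectors $F=\sqrt f$ and $G=\sqrt g$. This gives
\[
\E\bigl[h^{-1/2}\,t^{-\beta}\bigm|\lambda\bigr]\le K .
\]
By Jensen's inequality,
$\E[\log h\mid\lambda]\ge2\beta\,\E[\log(1/t)\mid\lambda]-2\log K$. Averaging over
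$\lambda$ and using \eqref{meanlog},
\begin{equation}\label{deltabound}
\Delta\ge(N-1)(n-0.61)-2N-n\ge N(n-2.61)-2n .
\end{equation}
Lemma~\ref{book} now gives $\cost\ge N(n-2.61)-4n$. For $n\ge7$ we have
$0.39N\ge6n$, and so $\cost\ge(n-3)N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{renorm}]
Again assume $\cost<\infty$, so that given $\lambda$ the pair $(u,v)$ has a density
$h$ of finite relative entropy. Let $P'$ be the probability measure proportional to
$Z(a,b)P$. It has the same null sets as $P$, and by \eqref{Z} it satisfies
\eqref{screen}. So under $P'$ the conditional law of $(u,v)$ has a product density
$f(u)g(v)$, and $h$ vanishes almost everywhere outside $\{f>0\}\times\{g>0\}$.

Since $Z$ is bounded, $P'(t<r)=O(r^2)$. By Lemma~\ref{oblique} these two sets are
oblique. Apply Lemma~\ref{key} to their indicators, whose norms are at most one.
Under the original law $P$, this gives
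$\E[h^{-1}t^{-\beta}\mid\lambda]\le K$. Jensen's inequality yields
$\Delta\ge\beta\,\E\log(1/t)-\log K$, which is at least half the bound in
\eqref{deltabound}. By Lemma~\ref{book},
$\cost\ge\frac12[N(n-2.61)-6n]\ge\frac12(n-3)N$.
\end{proof}

\section{Advocate (III)}

I have two objections. First, Lemma~\ref{oblique} depends on the behaviour of the
Born rule arbitrarily close to its zeros. No experiment could establish that, and
a little noise removes the zeros altogether. A theory that is merely very accurate
would satisfy me.

Second, the hope expressed in \cite{WA,WSALS} concerns the number of parameters,
and you have counted bits. A single real number can hold any number of bits. Why
should the wall not contain a few real numbers for each qubit?

\section{Sceptic (III)}\label{noise}

Allowing error removes the factor $n$, but leaves the exponential. In this section
all information is measured in nats. Let the source have visibility $w\in(0,1]$,
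so that it emits $|\Phi\rangle$ with probability $w$ and the maximally mixed state
otherwise. Say that a model has \emph{error} $\varepsilon$ if its law of
$(a,A,b,B)$ is within total variation distance $\varepsilon$ of the quantum
prediction.

\begin{theorem}\label{robust}
Every screened model with error $\varepsilon$ satisfies
\[
\cost\ \ge\ \bigl(we^{-2/w}-2e\,\varepsilon-o(1)\bigr)\,2^n
\]
as $n\to\infty$, where the $o(1)$ term depends only on $n$ and $w$. For every
$\varepsilon>0$ there is a screened model with error $\varepsilon$ and
$\cost\le[\ln(2\pi e)+2\ln(1+1/\varepsilon)]\,2^n$.
\end{theorem}

For a perfect source and one per cent error, the lower bound exceeds
$0.11\cdot2^n$ bits when $n$ is large. Montanaro \cite{Montanaro} obtained the
order $2^n$ for communication protocols, with unspecified constants. The theorem
extends this to mutual information, to all screened models, and to every fixed
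visibility. The guiding idea is one he took from Chakrabarti and Regev \cite{CR}:
the inner product of two independent vectors of high entropy must fluctuate. I
will obtain a sharp form of it from Beckner's inequality.

Given rays $u,v$, multiply unit representatives by independent uniform phases, and
by independent radii whose squares have the $\mathrm{Gamma}(N,1)$ distribution.
Call the resulting vectors $U,V$. If $u$ has density $f$, then $U$ has density
$f\gamma$ on $\mathbb C^N$, where $\gamma(U)=\pi^{-N}e^{-\|U\|^2}$ and $f$ is
evaluated at the ray of $U$. For $0<\theta\le1$, put
\[
J(u,v)=\E\bigl[e^{2i\theta\Re\ip UV}\bigm|u,v\bigr],\qquad\text{so that }|J|\le1 .
\]

\begin{lemma}\label{fourier}
If $u$ and $v$ are independent given $\lambda$, then
\[
|\E J|\le(1+\theta^2)^{-N}+\frac{(1+1/N)\Delta+2\ln N+7}{eN}.
\]
\end{lemma}

\begin{proof}
First let $u,v$ be independent, with densities $f\le e^{M_1}$ and $g\le e^{M_2}$.
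Put $M=M_1+M_2\ge0$. For $\widehat F(\xi)=\int F(x)e^{-2\pi ix\cdot\xi}dx$ on
$\mathbb R^{2N}$, Beckner's inequality \cite{Beckner} states that
\[
\|\widehat F\|_q\le\bigl(p^{1/p}q^{-1/q}\bigr)^N\|F\|_p
\qquad(1<p\le2,\ \ 1/p+1/q=1).
\]
We have $\E J=\int\widehat{f\gamma}(-\theta V/\pi)\,(g\gamma)(V)\,dV$. H\"older's
inequality and rescaling therefore give
\[
|\E J|\le(\pi/\theta)^{2N/q}\bigl(p^{1/p}q^{-1/q}\bigr)^N
\|f\gamma\|_p\,\|g\gamma\|_p .
\]
In polar coordinates,
$\|f\gamma\|_p=\|f\|_{L^p(\sigma)}\|\gamma\|_p\le e^{M_1/q}\pi^{-N/q}p^{-N/p}$,
and similarly for $g$. With $z=\theta^2e^{-M/N}\le1$, this yields
$|\E J|\le[(zq)^{-1/q}p^{-1/p}]^N$. Choose $p=1+z$, so that $zq=1+z$ too. Then
\begin{equation}\label{flat}
|\E J|\le\bigl(1+\theta^2e^{-M/N}\bigr)^{-N}\le(1+\theta^2)^{-N}+\frac M{eN}.
\end{equation}
The last step holds because the derivative of the middle expression with respect
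to $M/N$ is $Nz(1+z)^{-N-1}\le(1+1/N)^{-N-1}\le1/e$.

Now let $f$ be any density with $d=\int f\ln f\,d\sigma<\infty$. Split the rays
according to the integer $j(u)=\lceil\ln\max(f(u),1)\rceil$, and let $\pi_j$ be the
probability of level $j$. Conditional on that level, the density is at most
$\exp(j-\ln\pi_j)$. The mean of this exponent is $\E j+H(j)$. Since
$x\ln x\ge-1/e$, we have $\E j\le d+2$. Among laws on the nonnegative integers with
a given mean, the geometric law has the greatest entropy, so
\[
H(j)\le1+\ln(1+\E j)\le\ln N+(1+\E j)/N .
\]
The mean exponent is thus at most $(1+1/N)d+\ln N+7/2$.

Finally, we may assume $\Delta<\infty$. Condition on $\lambda$ and on the levels of
both $u$ and $v$. The rays remain independent, so \eqref{flat} applies. Averaging
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{robust}]
Put $\rho=1+2/w$ and $\theta^2=\rho/N$, with $N\ge\rho$. Each radius divided by
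$\sqrt N$ tends to 1 in probability. So under $\sigma\otimes\sigma$ the pair
$(Nt,\,2\theta\Re\ip UV)$ converges in law to
$(|\zeta|^2,\,2\sqrt\rho\,\Re\zeta)$, where $\zeta$ is a standard complex Gaussian.
The quantum law of $(u,v)$ has density $1-w+wNt$. This is uniformly integrable,
since the second moment of $Nt$ under $\sigma\otimes\sigma$ is at most 2. Hence the
quantum expectation of $J$ tends to
\[
\E\bigl[(1-w+w|\zeta|^2)\,e^{2i\sqrt\rho\,\Re\zeta}\bigr]
=(1-w\rho)e^{-\rho}=-(1+w)e^{-\rho}.
\]
A model with error $\varepsilon$ must therefore have
\begin{equation}\label{test}
|\E J|\ge(1+w)e^{-\rho}-2\varepsilon-o(1).
\end{equation}
Since $(1+\theta^2)^{-N}\to e^{-\rho}$, Lemma~\ref{fourier} gives
$\Delta/N\ge we^{1-\rho}-2e\varepsilon-o(1)$. Lemma~\ref{book} converts this into
the stated bound on $\cost$.

The upper bound is the usual discretisation \cite{Montanaro}. Alice chooses $A$
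uniformly, and $\lambda$ is the cube of diameter $\varepsilon$ containing her vector
$u$. With probability $w$, Bob applies the Born rule to a fixed unit vector of that
cube. Otherwise he answers uniformly. The error is at most $\varepsilon$, and
\eqref{count} bounds the cost.
\end{proof}

The same estimate answers your second objection. Give the rays the metric
$\min_\varphi\|u-e^{i\varphi}u'\|$. Suppose $\lambda\in[0,1]^m$. Say that a model has
\emph{sensitivity} at most $L$ if the conditional laws of $u$ given any two values
$\lambda,\lambda'$ can be coupled at mean distance at most
$L\|\lambda-\lambda'\|_\infty$.

\begin{corollary}\label{parameters}
A screened model with error $\varepsilon$, $m$ real parameters and sensitivity at
most $L$ satisfies
\[
m\,\ln\bigl\lceil(1+L)2^n\bigr\rceil\ \ge\
\bigl(we^{-2/w}-2e\,\varepsilon-o(1)\bigr)\,2^n .
\]
\end{corollary}

\begin{proof}
Divide $[0,1]^m$ into $k^m$ equal cubes, where $k=\lceil(1+L)N\rceil$, and let
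$\tilde\lambda$ be the cube containing $\lambda$. Form a new law by drawing
$\tilde\lambda$ and then drawing $u$ and $v$ independently from their conditional
laws given $\tilde\lambda$. Equivalently, in the original mixture over $\lambda$,
replace the law of $u$ by its average over the cube.

Each radius has mean at most $\sqrt N$, so $J$ is Lipschitz in $u$ with constant
$2\theta N=2\sqrt{\rho N}$. The replacement thus changes $\E J$ by at most
$2\sqrt{\rho N}\,L/k\le2\sqrt{\rho/N}$. So the new law still satisfies
\eqref{test}.

Relative entropy with respect to a product measure does not increase when a joint
law is replaced by the product of its marginals. By Lemma~\ref{book}, applied to
$\tilde\lambda$, the new law therefore has $\Delta\le m\ln k+2\ln N$. Now apply
Lemma~\ref{fourier} as before.
\end{proof}

So at small fixed error, polynomially many bounded parameters can serve only if
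$\ln L\ge2^n/\mathrm{poly}(n)$. The exponential amount of information has then
been moved into their remote digits.

\section{Advocate (IV)}

Let me record what these results leave open. They bind theories that satisfy
\eqref{screen}, or that are exact and of the form \eqref{Z} with bounded $Z$. They
do not refute Continuous Action as originally stated, and a theory with
irreducibly global laws could reject both conditions. We have no bound for models
that combine error with an arbitrary normalisation $Z$, and we do not know whether
the factor $\frac12$ in Theorem~\ref{renorm} is necessary. Nor have we determined
how the cost rises from order $2^n$ to $n2^n$ as the error tends to zero.

The arguments also use Haar-random measurements, which take exponentially many
gates to perform. If Alice's settings come from a list with $k$-bit names, then
$\lambda=(a,A)$ gives a screened model costing at most $k$ bits. So the theorems
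constrain theories that claim to reproduce all of quantum mechanics. They do not
supply a practical test at large $n$.

\section{Sceptic (IV)}

I agree with those limits, and I concede that Einstein Locality can be stated
without interventions. It is compatible with these Bell correlations, and in a
stochastic theory it need not correlate the settings with the mundane causes of the
state of the source.

It also forbids something definite. In an exact theory, the $n$ worldlines
crossing the wall must carry about $2^n$ bits each, unless the information is
stored elsewhere in the wall. To leading order, this is what Alice and Bob would
need if they simply exchanged classical messages. One may still favour backward
causation for the sake of time symmetry or Lorentz invariance. But under this
formulation of locality it does not make the hidden state small.

\end{document}
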